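# Approximate Tverberg Points from a Single Linear System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled and Zhou gave the first strongly polynomial algorithm that splits $n$ points in $\mathbb R^d$ into $n/\mathrm{poly}(d)$ sets and finds a point common to their convex hulls. We give a short proof of their result, with better bounds. Split the points at random, solve one linear system built from the first set and a matrix of random signs, and average that set using the absolute values of the solution as weights. The algorithm needs no iteration, no linear programming, and no centerpoint subroutine. A separate short recursion reproves their deterministic quasi-polynomial bound.

## 1. Introduction

How central is a point $q$ with respect to a set $P$ of $n$ points in $\mathbb R^d$? Membership in the convex hull $\mathcal{CH}(P)$ is a poor test, since one outlier can change the answer. Two more robust measures matter here.

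(A) **Tukey depth.** This is the least number of points of $P$ in a closed halfspace containing $q$. Some point, called a *centerpoint*, has depth at least $n/(d+1)$ [Rad46].

(B) **Tverberg depth.** This is the largest number of disjoint subsets of $P$ whose hulls all contain $q$. Such subsets form a *Tverberg partition*, and $q$ is a *Tverberg point*. Depth $\lceil n/(d+1)\rceil$ is always attained [Tve66].

**Computing a Tverberg point.** Miller and Sheehy [MS10] and Mulzer and Werner [MW13] gave approximation algorithms with quasi-polynomial running times. The main result of Har-Peled and Zhou [HZ21, Lemma 3.7] is a strongly polynomial one. In $O(dn+d^7\log^6 d)$ time it finds a partition into $k=n/O(d^3\log d)$ sets and a point that lies in all their hulls with probability $1-k/d^{\Omega(d)}$. Their proof combines the $\varepsilon$-net theorem with the approximate centerpoint algorithm of Har-Peled and Jones [HJ19]. That algorithm refines the iterated Radon points of Clarkson *et al.* [CEM+96], and its analysis uses relative approximations and a random walk.

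**Recent work.** Da Fonseca and Dutta [FD26] reduced the number of Radon computations by a finer analysis of a layered process. Dutta and Pisula [DP26] found deeper points by iterating Tverberg points computed with linear programming. Dutta and Dutta [DD26], following Cherapanamjeri [Che24], use the Forster transform. They obtain $n/O(d\log d)$ sets, relying on an iterative frame-scaling algorithm. Hajiaghayi [Haj26] computes exact Tverberg partitions in randomized time polynomial in the bit length, relying on mixed-volume approximation and sampling. The last two papers obtain more sets than we do. Our aim is a short argument that depends on none of this machinery.

**Many Radon partitions at once.** If $c$ is an affine dependence of points $p_i$, then their Radon point is $\sum_i|c_i|p_i/\sum_i|c_i|$. We ask for a vector $c$ that remains an affine dependence under each of many random sign changes. This is still a linear condition, and the same formula now gives a deep point.

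The linear system resembles Sarkaria's tensor construction [Sar92], with sign vectors replacing the vertices of a simplex. The depth argument is closest to the weighted-mean lemma of [DD26], where the weights come from the Forster transform. The new step is to read suitable weights off a single kernel vector.

**Our results.** Figure 1 summarizes the bounds.

(I) **A strongly polynomial algorithm.** Theorem 3.2 proves the main result of [HZ21] with more sets and a smaller running time. The whole proof consists of Lemmas 2.1, 2.2 and 3.1 and a union bound. As in [HZ21], the algorithm is Monte Carlo and does not express $q$ as a convex combination of every set.

(II) **Algorithms that also return the convex combinations.** Sections 3.2 and 3.3 recover the two quasi-polynomial theorems of [HZ21], without using the algorithm of [MW13]. Neither section is needed for (I).

We do not revisit the low-dimensional results of [HZ21].

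| Depth | Running time | Reference |
|---|---|---|
| $n/O(d^3\log d)$ | $O(dn+d^7\log^6d)$ | [HZ21, Lemma 3.7] |
| $(1-\delta)n/2(d+1)^2$ | $d^{O(\log(d/\delta))}n$ | [HZ21, Theorem 3.5] |
| $(1-\delta)n/2(d+1)^2$ | $d^{O(\log\log(d/\delta))}O_w(n^{5/2})$ | [HZ21, Theorem 3.12] |
| $n/O(d\log d)$ | $O(n^4d^6\log^2n)$, expected | [DD26] |
| $\lceil n/(d+1)\rceil$ | weakly polynomial, expected | [Haj26] |
| **This paper** | | |
| $n/O(d^2\log^2d)$ | $O(dn+d^6\log^6d)$ | Theorem 3.2 |
| $(1-\delta)n/2(d+1)^2$ | $d^{O(\log(d/\delta))}n$ | Theorem 3.7 |
| $n/2(d+1)^2$ | $d^{O(\log\log d)}O_w(n)$, expected | Corollary 3.8 |

*Figure 1: Earlier bounds and those proved here. The notation $O_w$ hides factors polynomial in the bit length of a coordinate. Theorem numbers of [HZ21] refer to the arXiv version.*

## 2. Background and preliminaries

Both lemmas in this section are known. We include their proofs.

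### 2.1. Definitions

Throughout, $d\ge2$ and $D=d+1$. Points are distinguished by their indices, so they may coincide, and general position is not assumed. Arithmetic operations, comparisons, and draws of a random integer take unit time.

A matrix $G$ is ***$s$-flat*** if every vector $z$ with $Gz=0$ satisfies
$$\|z\|_1\ge 2\sqrt s\,\|z\|_2 .$$

### 2.2. Random sign matrices are flat

The next fact goes back to Kashin [Kas77] and to Garnaev and Gluskin [GG84]. The proof uses Maurey's empirical method in the manner of Oliveira's transfer principle [Oli13].

**Lemma 2.1.** *Let $m,s\ge1$ and $\ell\ge48(4s+1)\ln(2m)$ be integers. An $\ell\times m$ matrix $G$ of independent uniform signs is $s$-flat with probability at least $1-e^{-\ell/48}$.*

*Proof.* Fix a nonzero $y\in\mathbb R^m$. For a row $g$ of $G$, the variable $X=\langle g,y\rangle^2/\|y\|_2^2$ has $\mathbb EX=1$ and $\mathbb EX^2\le3$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get $\mathbb Ee^{-X/6}\le7/8\le e^{-1/8}$. The rows are independent, so by Markov's inequality
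$$\|Gy\|_2^2\ \ge\ \tfrac{\ell}{2}\|y\|_2^2 \tag{2.1}$$
fails with probability at most $e^{\ell/12-\ell/8}=e^{-\ell/24}$.

Put $t=4s+1$. At most $(2m)^t\le e^{\ell/48}$ vectors are sums of $t$ signed standard basis vectors. With probability at least $1-e^{-\ell/48}$, all of them satisfy (2.1). Fix a matrix $G$ for which they do.

Suppose $Gz=0$ and $\|z\|_1=1$. Let $y$ be a sum of $t$ independent vectors, each equal to $\operatorname{sign}(z_i)e_i$ with probability $|z_i|$. Each summand has mean $z$, and each column of $G$ has squared length $\ell$. Hence
$$\mathbb E\|y\|_2^2=t+t(t-1)\|z\|_2^2,\qquad \mathbb E\|Gy\|_2^2=t\ell+t(t-1)\|Gz\|_2^2=t\ell .$$
Taking expectations in (2.1) gives $(t-1)\|z\|_2^2\le1$, that is, $2\sqrt s\,\|z\|_2\le\|z\|_1$. ∎

### 2.3. Double sampling

This is the symmetrization step of Vapnik and Chervonenkis [VC71]; see also [HW87].

**Lemma 2.2.** *Split $2m$ points of $\mathbb R^d$ uniformly at random into sets $A$ and $B$ of size $m$. The probability that some closed halfspace contains at least $s$ points of $A$ and no point of $B$ is at most $(2m)^D2^{-s}$.*

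*Proof.* Halfspaces have VC dimension $D$, so by Sauer's lemma they cut out at most $\sum_{i\le D}\binom{2m}{i}\le(2m)^D$ subsets. A fixed subset of size $r\ge s$ lies inside $A$ with probability $\binom mr/\binom{2m}r\le2^{-s}$. ∎

## 3. Simpler Tverberg approximation algorithms

### 3.1. A strongly polynomial algorithm

**Lemma 3.1.** *Let $G$ be an $s$-flat $\ell\times m$ matrix with $m>D\ell$, and let $p_1,\dots,p_m\in\mathbb R^d$. The system*
$$\sum_{i=1}^m G_{ji}\,c_i\,(p_i,1)=0\qquad(j=1,\dots,\ell) \tag{3.1}$$
*has a nonzero solution $c$. For any such solution, the point*
$$q=\frac{\sum_i|c_i|\,p_i}{\sum_i|c_i|}$$
*has Tukey depth at least $s$ in $p_1,\dots,p_m$.*

*Proof.* The system is homogeneous, with $D\ell<m$ scalar equations, so it has a nonzero solution.

Let $f$ be an affine function with $f(q)\ge0$, and let $S=\{i: f(p_i)\ge0\}$. We must show that $|S|\ge s$. Put $z_i=c_if(p_i)$. Since $f(p_i)$ is a linear function of $(p_i,1)$, (3.1) gives $Gz=0$. Moreover,
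$$\sum_{i\in S}|z_i|-\sum_{i\notin S}|z_i|=\sum_i|c_i|f(p_i)=\|c\|_1f(q)\ge0 .$$
So $S$ carries at least half of $\|z\|_1$. By flatness and Cauchy–Schwarz,
$$2\sqrt s\,\|z\|_2\ \le\ \|z\|_1\ \le\ 2\sum_{i\in S}|z_i|\ \le\ 2\sqrt{|S|}\,\|z\|_2 .$$
This proves the claim if $z\ne0$. If $z=0$, then $c$ is supported on $S$. The last coordinate of (3.1) says $Gc=0$, so the same chain of inequalities holds with $c$ in place of $z$. ∎

**The algorithm.** Let $\lambda$ be the least positive integer with $2^{\lambda-1}>500D^2\lambda^2$, and set
$$m=2^{\lambda-1},\qquad \ell=500D\lambda^2,\qquad s=2D\lambda .$$
Then $\lambda=\Theta(\log d)$, and $m=\Theta(d^2\log^2d)$ by the minimality of $\lambda$. The size conditions of Lemmas 2.1 and 3.1 hold, since $48(4s+1)\ln(2m)\le432D\lambda^2\le\ell$ and $m>D\ell$.

1. Shuffle $P$, and cut off $k$ consecutive blocks $P_1,\dots,P_k$ of size $m$.
2. Draw an $\ell\times m$ matrix $G$ of random signs, and find a nonzero solution of (3.1) for the points of $P_1$.
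3. Return the point $q$ of Lemma 3.1 and the blocks, adding any leftover points to $P_k$.

**Theorem 3.2.** *Let $P$ be a set of $n$ points in $\mathbb R^d$, and let $1\le k\le n/m$, where $m=\Theta(d^2\log^2d)$ is as above. In $O(dn+d^6\log^6d)$ time, the algorithm computes a partition of $P$ into $k$ sets and a point $q$. With probability at least $1-k/d^{2d}$, the point $q$ lies in the convex hull of every set.*

*Proof.* Shuffling takes linear time, and Gaussian elimination takes $O(m^3)=O(d^6\log^6d)$ time. Leftover points only enlarge a hull, so we ignore them.

By Lemma 2.1, $G$ fails to be $s$-flat with probability at most $e^{-\ell/48}\le2^{-D\lambda}$. For $i\ge2$, let $E_i$ be the event that some closed halfspace contains at least $s$ points of $P_1$ and none of $P_i$. Conditioning on $P_1\cup P_i$ and applying Lemma 2.2 gives $\Pr[E_i]\le2^{D\lambda-s}=2^{-D\lambda}$. The total probability of these $k$ bad events is at most $k2^{-D\lambda}\le k/d^{2d}$.

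Suppose none of them occurs. By construction, $q\in\mathcal{CH}(P_1)$. If $q\notin\mathcal{CH}(P_i)$ for some $i\ge2$, then some closed halfspace contains $q$ and misses $P_i$. By Lemma 3.1 it contains at least $s$ points of $P_1$. Thus $E_i$ occurs, a contradiction. ∎

Taking $k=\lfloor n/m\rfloor$ gives $n/O(d^2\log^2d)$ sets. If $n<m$, the single set $P$ and any of its points achieve that bound.

**Remark 3.3.** (A) The partition may instead be prescribed by coloring each point independently and uniformly with one of $k\le n/2m$ colors. By Chernoff's inequality, all classes have at least $m$ points, except with probability $ke^{-m/4}$. Given the class sizes, random $m$-subsets of the classes are distributed as $P_1,\dots,P_k$. So the proof applies, and finding $q$ takes $O(d^6\log^6d)$ time.

(B) If only the partition is wanted, let $q$ in the analysis be a centerpoint of $P_1$, and take $s=m/D$. Lemma 2.2 then gives the same success probability whenever $m\ge2D^2\log_2(2m)$. Thus blocks of size $O(d^2\log d)$ suffice, which recovers [HZ21, Lemma 3.6].

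(C) The entries of (3.1) are $\pm1$ and signed input coordinates. For rational input, Gaussian elimination keeps all numbers polynomially long [Edm67]. The algorithm is therefore strongly polynomial in the bit model as well.

### 3.2. A deterministic quasi-polynomial algorithm

In the terminology of [HZ21], a ***site*** of ***rank*** $r$ is a point $q$ with $r$ disjoint ***batches*** of input points. Each batch has at most $D$ points and comes with coefficients expressing $q$ as a convex combination of them.

An ***$(N,r)$-routine*** is an algorithm that finds a site of rank $r$ in any $N$ points. It may be given more points, and then ignores the excess. Returning a single input point is a $(1,1)$-routine. Radon's construction is a $(D+1,2)$-routine that takes $O(D^3)$ time.

The next two lemmas restate ideas of [MW13] and [MS10].

**Lemma 3.4 (Composition).** *Let $X$ be an $(M,t)$-routine and $Y$ an $(N,r)$-routine, with running times $T_X$ and $T_Y$. There is an $\bigl((M-1)Dr+N,\ tr\bigr)$-routine $X\circ Y$ with running time $T_X+M\bigl(T_Y+O(D^5N)\bigr)$.*

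*Proof.* Call $Y$ a total of $M$ times, each time on $N$ available points. After each call, set aside the at most $Dr$ points in its batches. This gives sites $q_1,\dots,q_M$ whose batches are all disjoint. Run $X$ on $q_1,\dots,q_M$ to obtain $q$.

For each batch $Q$ of $q$ and each $a\le r$, take the union of the $a$th batches of the sites in $Q$. These $tr\le MN$ sets are disjoint and have at most $D^2$ points each. Multiplying coefficients expresses $q$ as a convex combination of each set.

Now apply Carathéodory's reduction to each set. While more than $D$ coefficients are positive, find an affine dependence among $D+1$ of the corresponding points. Subtract a multiple of it so that one coefficient vanishes and none becomes negative. This takes $O(D^5)$ time per set. ∎

**Lemma 3.5 (Doubling).** *An $(N,r)$-routine with running time $T$ yields, for every $h\ge0$, an $\bigl(N+D^2(2^h-1)r,\ 2^hr\bigr)$-routine with running time $D^{O(h)}(T+N)$.*

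*Proof.* Apply Lemma 3.4 $h$ times, always with Radon's construction as $X$. A step from rank $\rho$ to rank $2\rho$ requires $D^2\rho$ additional points and makes $D+1$ calls to the previous routine. ∎

Let $b$ be the least power of two with $b\ge2D^2$. Doubling the $(1,1)$-routine gives a $(D^2b,b)$-routine $A$ with running time $D^{O(\log D)}$.

Mulzer and Werner reach linear time by recursing on the dimension, and [HZ21] uses their algorithm as a black box. Placing a copy of $A$ on each side of a recursive call is enough: the inner copy shrinks the input, and the outer copy restores the rank.

**Lemma 3.6.** *For every $j\ge0$ and $r=b^{2j}$, there is a $(2D^3r,r)$-routine $B_j$ with running time $D^{O(\log D)}r$.*

*Proof.* Let $B_0$ be the $(1,1)$-routine, and define
$$B_{j+1}=A\circ(B_j\circ A).$$
By Lemma 3.4, $B_j\circ A$ reaches rank $rb$ using at most $2D^4rb+D^2b\le3D^4rb$ points. So $B_{j+1}$ reaches rank $rb^2$ using at most $D^3rb^2+3D^4rb\le2D^3rb^2$ points, as $b\ge3D$.

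The routine $B_{j+1}$ calls $B_j$ only $D^2b\le b^2/2$ times, and all its other work takes $D^{O(\log D)}r$ time. The running times therefore satisfy
$$\frac{T_{j+1}}{b^{2j+2}}\le\frac12\cdot\frac{T_j}{b^{2j}}+D^{O(\log D)},$$
with constants independent of $j$. The bound follows. ∎

**Theorem 3.7** ([HZ21, Theorem 3.5])**.** *For $n$ points in $\mathbb R^d$ and $\delta\in(0,1)$, a site of rank at least $(1-\delta)n/2(d+1)^2$ can be computed deterministically in $d^{O(\log(d/\delta))}n$ time.*

*Proof.* If $(1-\delta)n<D^2$, rank one suffices. Otherwise, let $R$ be the largest power of two with $D^2R\le(1-\delta)n$. This is the rank we compute, and it exceeds the stated bound.

If $R<2D/\delta$, double the $(1,1)$-routine $\log_2R$ times, which uses at most $D^2R$ points. Otherwise, write $R=2^hb^{2j}$ with $j\ge0$ and $2D/\delta\le2^h<2Db^2/\delta$, and double $B_j$ a total of $h$ times. The number of points needed is at most
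$$D^2R+2D^3R/2^h\le(1+\delta)D^2R\le n .$$
Both cases use $O(\log(D/\delta))$ doublings, so Lemmas 3.5 and 3.6 give the running time. ∎

### 3.3. A weakly quasi-polynomial algorithm

Starting the doublings from Theorem 3.2 recovers [HZ21, Theorem 3.12]. Here we use the fact that linear programs can be solved in time polynomial in their bit length [Kha79].

**Corollary 3.8.** *For $n$ rational points in $\mathbb R^d$, a site of rank at least $n/2(d+1)^2$ can be computed in $d^{O(\log\log d)}O_w(n)$ expected time.*

*Proof.* Given $2mr$ points, run the algorithm of Section 3.1 with $k=2r$. By the proof of Theorem 3.2, each block misses $q$ with probability at most $2\cdot2^{-D\lambda}\le1/4$. So with probability at least $1/2$, at least $r$ blocks have $q$ in their hulls. Linear programming identifies these blocks and supplies coefficients, and Carathéodory's reduction turns them into batches. Repeating until success gives a $(2mr,r)$-routine with expected time $d^{O(1)}O_w(r)$. Lemmas 3.4 and 3.5 hold equally for expected times.

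Let $h=O(\log\log d)$ be the least integer with $2^h\ge8m/D^2$. If $n<4D^22^h$, double the $(1,1)$-routine as often as $n$ points allow. This takes at most $h+2$ doublings and reaches rank at least $n/2D^2$.

Otherwise, take $r=\lceil n/(2D^22^h)\rceil$ and double the routine above $h$ times. The resulting rank $R=2^hr$ lies between $n/2D^2$ and $3n/4D^2$. It requires at most $2mr+D^2R\le\frac54D^2R\le n$ points. ∎
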